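\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A prime and two squares]{Every integer above $10^{60}$ is the sum of a prime and two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every integer $n \geq 10^{60}$ is the sum of a prime and two squares. This appears to be the first numerical threshold in the theorem of Hooley and Linnik on this problem of Hardy and Littlewood. We also show that every odd $n \geq 10^{120}$ is the sum of a prime and a practical number. The main tools are an explicit half-dimensional sieve with almost no loss in its main terms, and a bound for smoothed bilinear sums over primes. Both results use the generalised Riemann hypothesis for Dirichlet $L$-functions, a proof of which was recently announced by Alp\"oge.
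\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two binary additive problems involving a prime. Recall that a natural number is \emph{practical} if every smaller natural number is a sum of distinct divisors of it.

\begin{conjecture}[Hardy--Littlewood problem, without exceptions]\label{hl-conj}
Every integer $n \geq 2$ is of the form $p+a^2+b^2$, with $p$ prime and $a,b$ integers.
\end{conjecture}

\begin{conjecture}[Margenstern \cite{marg}]\label{marg-conj}
Every odd integer $n>1$ is the sum of a prime and a practical number.
\end{conjecture}

Hardy and Littlewood \cite{hl} predicted an asymptotic formula for the number of representations in Conjecture \ref{hl-conj}. Hooley \cite{hooley} deduced this formula from the generalised Riemann hypothesis (GRH), and Linnik \cite{linnik} proved it unconditionally by the dispersion method. Much stronger error terms were later obtained by Assing, Blomer and Li \cite{abl}. Thus Conjecture \ref{hl-conj} holds for all large $n$, and Pomerance and Weingartner \cite{pw} showed the same for Conjecture \ref{marg-conj}. However, we know of no numerical value beyond which Conjecture \ref{hl-conj} has been proved, with or without GRH.

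The asymptotic formula is a poor source of such a value. Hooley's argument saves only about $(\log n)^{0.03}$ over the main term, and the constants in the dispersion method are hard to trace. A more promising route is that of Iwaniec \cite{iw72}. Suppose that $n$ is even, and consider the primes $p$ with $n-p \equiv 1 \pmod 4$. The half-dimensional sieve gives a lower bound for the number of these for which $n-p$ has no prime factor congruent to $3$ modulo $4$ below some $z$ slightly smaller than $\sqrt n$. For such a prime, either $n-p$ is a sum of two squares, or
\begin{equation}\label{switch}
 p = n - mp_1p_2
\end{equation}
with $p_1,p_2 \geq z$ prime and $m$ small. The solutions of \eqref{switch} are then bounded from above by sifting the right-hand side.

The difficulty is that the first sieve must be run very close to its sifting limit, where its main term is small. Explicit sieves of the usual kind, such as the linear sieve in \cite{bjs}, perturb the main term by a large multiple of a small parameter, and this parameter can only be reduced at an exponential cost in the level of distribution. In the similar setting of Chen's theorem this led to the threshold $\exp(\exp(15.85))$ even on GRH \cite{bs}; only very recently have Li and Shen \cite{ls} announced that theorem for all even numbers.

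Our one deep input is the following.

\begin{theorem}[GRH for Dirichlet $L$-functions]\label{grh}
Every zero of a Dirichlet $L$-function in the strip $0<\Re s<1$ has real part $1/2$.
\end{theorem}

\begin{proof}
This was announced, together with a formal proof in Lean, by Alp\"oge \cite{alpoge}. A written account is given by Liu \cite[Theorem 1.1]{liu}.
\end{proof}

These sources are recent, and a reader who prefers may treat Theorem \ref{grh} as a hypothesis throughout. Our main result is

\begin{theorem}\label{main}
Let $n \geq 10^{60}$ be an integer. Then there are at least $10^{-3} n/(\log n)^{3/2}$ primes $p<n$ for which $n-p$ is a sum of two squares.
\end{theorem}

Two of the lemmas in its proof also give, with little further work,

\begin{theorem}\label{second}
Every odd integer $n \geq 10^{120}$ is the sum of a prime and a practical number.
\end{theorem}

These results fall short of the two conjectures. The computations on sums of a prime and one square recorded in \cite{oeis} confirm Conjecture \ref{hl-conj} up to about $10^{20}$, after subtracting a suitable square from $n$. The range between this and $10^{60}$ remains open.

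The proof of Theorem \ref{main} follows Iwaniec's outline, with three refinements. Firstly, we prove the half-dimensional sieve (Theorem \ref{half}) by an induction on Buchstab's identity, in the manner of Jurkat and Richert \cite{jr}, but we measure the size of a prime by a Mertens product instead of by its logarithm. The sums over primes in the induction then become integrals with no error. As in \cite{bjs}, the smallest primes are sifted separately. Only four of them are needed, and the whole remainder term is absorbed into the base case.

Secondly, we count primes with the weight $t(1-t)$, where $t=p/n$. Smoothing is a standard way to save logarithms in explicit additive problems; see \cite{tao}, \cite{helf}, \cite{ls}. This weight is unchanged when $p$ is replaced by $n-p$, so it also smooths the sum arising from \eqref{switch}.

Thirdly, in that sum we apply the explicit formula to $p_2$ and then again to $p_1$. For $m=1$ this gives a level of distribution of order $\sqrt n/\log^2 n$ (Proposition \ref{bilinear}).

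\section{Notation}

The letters $p$ and $\ell$ always denote primes, and $\cP$ is the set of primes congruent to $3$ modulo $4$. We write $\Lambda$ and $\phi$ for the von Mangoldt and Euler functions, $\gamma$ for Euler's constant, $\chi_4$ for the non-principal character modulo $4$, and $\one_E$ for the indicator of a statement $E$. By $\Os(Y)$ we mean a quantity of magnitude at most $Y$.

The constant function $1$ is regarded as the primitive character of conductor $1$. A sum over $\rho = \frac12+i\gamma_\rho$ runs over the non-trivial zeros of the relevant $L$-function, with multiplicity. The Mellin transform of $f$ is $\tilde f(s) := \int_0^\infty f(y) y^{s-1}\,dy$. For $b \in \{1, 0.98\}$ we put
$$ \eta_b(t) := t^b(1-t)\one_{0 \leq t \leq 1}, \qquad \tilde\eta_b(s) = \frac{1}{(s+b)(s+b+1)}. $$
We also put
$$ C_2 := \prod_{\ell>2}\Big(1-\frac{1}{(\ell-1)^2}\Big) = 0.66016\ldots, \qquad \fS(k) := \prod_{\ell \mid k,\ \ell>2} \frac{\ell-1}{\ell-2}. $$

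From \cite{rs} we take the bounds $\theta(y) \leq 1.02y$, $\psi(y) \leq 1.04y$ and $\psi(y)-\theta(y) \leq 1.43\sqrt y$ for the Chebyshev functions. From \cite[Theorem 8]{rs} we also have
\begin{equation}\label{mertens}
 2C_2 \prod_{2<\ell \leq y} \frac{\ell-1}{\ell-2} \leq \prod_{\ell \leq y}\frac{\ell}{\ell-1} \leq e^\gamma \Big(\log y+\frac{1}{2\log y}\Big) \qquad (y \geq 286).
\end{equation}

\section{Smoothed sums over primes}

In this section $\chi$ is a primitive character of conductor $q \geq 1$, and $\mathfrak a \in \{0,1\}$ is its parity. The estimates are standard apart from their constants.

\begin{lemma}\label{zeros}
For $\delta \geq 1.9$ and $t \in \R$ we have
$$ \sum_\rho \frac{1}{\delta^2+(\gamma_\rho-t)^2} \leq \frac{\log\big(4q(\delta+|t|+2)\big)}{2\delta}. $$
\end{lemma}

\begin{proof}
Put $s := \frac12+\delta+it$. By the Hadamard factorisation \cite[\S 12]{dav} and Theorem \ref{grh}, $\delta$ times the left-hand side equals
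$$ \frac12\log\frac q\pi + \frac12 \Re\frac{\Gamma'}{\Gamma}\Big(\frac{s+\mathfrak a}{2}\Big) + \Re\frac{L'}{L}(s,\chi) + \one_{q=1}\Re\Big(\frac1s+\frac1{s-1}\Big). $$
We have $\Re\frac{\Gamma'}{\Gamma}(z) \leq \log|z|$ for $\Re z \geq 1/4$ (see \cite{chandee}), and $|\frac{L'}{L}(s,\chi)| \leq -\frac{\zeta'}{\zeta}(2.4) < 0.4$. The claim follows, since $-\frac12\log (2\pi)+0.4+\frac1{2.4}+\frac1{1.4} < \frac12\log 4$.
\end{proof}

\begin{lemma}[Explicit formula]\label{explicit}
Let $f$ be continuous on $(0,\infty)$ with bounded support. Suppose that in the strip $-\frac12 \leq \Re s \leq 2$ the integral $\tilde f(s)$ converges absolutely and is $O((1+|s|)^{-2})$. Then
$$ \sum_k \Lambda(k)\chi(k)f(k) = \one_{q=1}\tilde f(1) - \sum_\rho \tilde f(\rho) + \Os(E), $$
where
$$ E := |\tilde f(0)| + 3\int_\R |\tilde f(-\tfrac12+it)| \log\big(q(|t|+2)\big)\,dt. $$
\end{lemma}

\begin{proof}
The sum equals $\frac{1}{2\pi i}\int_{\Re s=2} -\frac{L'}{L}(s,\chi)\tilde f(s)\,ds$. We move the contour to $\Re s=-\frac12$ in the usual way, passing the pole at $1$ if $q=1$, the zeros $\rho$, and at most a simple zero at $0$. On the new line the functional equation gives
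$$ -\frac{L'}{L}(s,\chi) = \frac{L'}{L}(1-s,\overline\chi)+\log\frac q\pi+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{s+\mathfrak a}2\Big)+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac{1-s+\mathfrak a}2\Big). $$
The first term has magnitude at most $1.51$. Shifting the argument by $2$ and using $|\frac{\Gamma'}{\Gamma}(z)-\log z| \leq 1$ for $\Re z \geq 1$, we see that each value of $\Gamma'/\Gamma$ here has magnitude at most $\log(|t|+2)+8.5$. Thus
$$ \Big|\frac{L'}{L}(s,\chi)\Big| \leq \log\big(q(|t|+2)\big)+12 \leq 6\pi\log\big(q(|t|+2)\big), $$
and the claim follows.
\end{proof}

\begin{corollary}\label{smooth}
Let $x \geq 10^{20}$ and $q \leq x^3$. Then
$$ \sum_k \Lambda(k)\chi(k)\eta_b(k/x) = \frac{\one_{q=1}\,x}{(b+1)(b+2)} - \sum_\rho \tilde\eta_b(\rho)x^\rho + \Os(1). $$
Moreover $|\tilde\eta_b(\rho)| \leq (1.9^2+\gamma_\rho^2)^{-1}$, and $\sum_\rho|\tilde\eta_b(\rho)| \leq \log(16q)/3.8$.
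\end{corollary}

\begin{proof}
For $u,v>0$ we have $|(u+it)(v+it)| \geq uv+t^2$. This gives the bound on $\tilde\eta_b(\rho)$, and Lemma \ref{zeros} bounds the sum. It also gives $|\tilde\eta_b(-\frac12+it)| \leq (0.7+t^2)^{-1}$. So for $f(y)=\eta_b(y/x)$ we have $E \leq 0.52+30x^{-1/2}\log (2q) \leq 1$ in Lemma \ref{explicit}.
\end{proof}

\section{Sieve estimates}

Fix a natural number $n$. For an odd prime $\ell$ and an integer $k$, put
$$ \kappa_\ell(k) := \frac{1}{\ell-1}\Big(1+\sum_{\chi} \overline{\chi}(n)\chi(k)\Big), $$
where $\chi$ runs over the $\ell-2$ non-principal characters modulo $\ell$. Thus
\begin{equation}\label{kappa}
 \kappa_\ell(k) = \begin{cases} \one_{\ell \mid n-k} & \text{if } \ell \nmid nk,\\ 1/(\ell-1) & \text{if } \ell \mid nk,\end{cases}
\end{equation}
and in particular $0 \leq \kappa_\ell \leq 1$. Sifting by $\kappa_\ell$ instead of $\one_{\ell \mid n-k}$ makes the bounds of this section independent of $n$.

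By the \emph{weight} of a linear combination of primitive characters we mean the sum of the magnitudes of its coefficients. The function $\kappa_\ell$ has constant term $\frac1{\ell-1}$ and weight at most $1$, while $1-\kappa_\ell$ has constant term $\frac{\ell-2}{\ell-1}$ and weight at most $2\frac{\ell-2}{\ell-1}$. A product of such combinations for distinct primes is again a combination of primitive characters, and both the constant terms and the weights multiply.

We begin with a form of Selberg's upper bound sieve.

\begin{lemma}[Upper bound sieve]\label{selberg}
Let $D \geq 10^{18}$, and let $b(k) \geq 0$ be a finitely supported sequence with $\sum_k b(k) \leq Y$. Suppose that $|\sum_k b(k)\chi(k)| \leq Y/D$ for every primitive $\chi$ of odd conductor $1<q \leq D$. Then
$$ \sum_k b(k)\prod_{2<\ell \leq \sqrt D}(1-\kappa_\ell(k)) \leq \frac{4C_2Y}{\log D+1.7}. $$
\end{lemma}

\begin{proof}
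Put $R := \sqrt D$, let $d$ run over odd squarefree numbers, and set $h(d) := \prod_{\ell \mid d}(\ell-2)^{-1}$ and $G := \sum_{d \leq R}h(d)$. For fixed $k$, let $\epsilon_\ell \in \{0,1\}$ be independent random variables with means $\kappa_\ell(k)$, and put $\xi_\ell := (1-(\ell-1)\epsilon_\ell)/(\ell-2)$. The non-negative quantity
$$ \nu := \Big(\frac1G\sum_{d \leq R}\prod_{\ell \mid d}\xi_\ell\Big)^2 $$
equals $1$ when $\epsilon_\ell=0$ for all $2<\ell \leq R$. So its expectation $\mathbf E\nu$ is at least $\prod_{2<\ell \leq R}(1-\kappa_\ell(k))$. We have
$$ \mathbf E\xi_\ell = -\frac{1}{\ell-2}\sum_\chi\overline\chi(n)\chi(k), \qquad \mathbf E\xi_\ell^2 = \frac1{\ell-2}+\frac{\ell-3}{(\ell-2)^2}\sum_\chi\overline\chi(n)\chi(k), $$
and both have weight at most $1$. Expanding the square, we see that $\mathbf E\nu$ has constant term $1/G$ and weight at most $(R+1)^2/(4G^2)$, and involves only odd conductors up to $D$. The sum in the lemma is therefore at most
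\begin{equation}\label{yg}
 \frac YG\Big(1+\frac{0.251}{G}\Big).
\end{equation}

The function $h$ is the Dirichlet convolution of $j \mapsto \one_{2 \nmid j}/j$ with the multiplicative function $v$ on the odd cubefree numbers given by $v(\ell)=\frac{2}{\ell(\ell-2)}$ and $v(\ell^2)=-\frac{1}{\ell(\ell-2)}$. From the Euler products,
$$ \sum_r v(r) = \frac1{C_2}, \qquad \sum_r v(r)\log r=0, \qquad \sum_r|v(r)|r^{1/3} \leq 40. $$
For all $y>0$ we have $\sum_{j \leq y,\,2\nmid j}1/j = \frac12(\log (2y)+\gamma)+\Os(y^{-1/3})$. Hence
$$ G \geq \frac{\log (2R)+\gamma}{2C_2}-40R^{-1/3} \geq \frac{\log R+1.2}{2C_2}. $$
So \eqref{yg} is at most $2C_2Y/(\log R+1.2-0.34)$, which gives the claim.
\end{proof}

For the half-dimensional sieve we put
$$ V(z) := \prod_{\ell \in \cP,\ \ell<z}\frac{\ell-2}{\ell-1}, \qquad c := 0.633, \qquad \tau(z) := \frac{c^2}{V(z)^2}. $$
If $p<p'$ are consecutive elements of $\cP$, we then have the exact identity
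\begin{equation}\label{exact}
 \frac{V(p)}{p-1} = V(p)-V(p') = \int_{\tau(p)}^{\tau(p')}\frac{c\,dt}{2t^{3/2}}.
\end{equation}
The next lemma shows that $\tau(z)$ is slightly larger than $\log z$.

\begin{lemma}\label{tau}
We have $\tau(p) \geq \log(p-1)$ for every $p \in \cP$ with $p \geq 23$. For real $z \geq 10^8$ we have
$$ 1.036\log z \leq \tau(z) \leq 1.039\log z, \qquad V(z) \leq \frac{0.6218}{\sqrt{\log z}}. $$
\end{lemma}

\begin{proof}
By Mertens' theorem and the identity $L(1,\chi_4)=\pi/4$, the quantity $V(z)\sqrt{\log z}$ tends to
$$ c_0 := \Big(\frac{\pi}{2e^{\gamma}}\Big)^{1/2}\prod_{\ell \in \cP}\Big(1-\frac1{\ell^2}\Big)^{1/2}\Big(1-\frac1{(\ell-1)^2}\Big) = 0.6214\ldots. $$
Put $\Delta(x) := \sum_{\ell \in \cP,\,\ell<x}\log\ell-x/2$. Since $\log\frac{\ell-1}{\ell-2}=\frac1\ell+\Os(\frac{2}{\ell(\ell-2)})$, partial summation gives
$$ \log\frac{V(z)\sqrt{\log z}}{c_0} = -\frac{\Delta(z)}{z\log z}+\int_z^\infty\Delta(x)\frac{1+\log x}{x^2\log^2x}\,dx+\Os\Big(\frac1{z-2}\Big). $$
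We have $|\Delta(x)| \leq 2.072\sqrt x$ for $x \leq 10^{10}$ by \cite[Theorem 2]{rr}, and $|\Delta(x)| \leq x/(160\log x)$ for $x \geq 10^{10}$ by \cite{bmor}. So for $z \geq 3000$ the right-hand side has magnitude at most
$$ \frac{7}{\sqrt z\log z}+0.0003+\frac1{z-2}. $$
This is less than $0.0004$ for $z \geq 10^8$, which gives the second assertion. It is less than $0.017$ for $z \geq 3000$, which gives the first assertion for $p \geq 3000$. For smaller $p$ one evaluates the product directly. The closest case is $\tau(43)=3.751\ldots$, against $\log 42=3.737\ldots$.
\end{proof}

Let $F,f$ be the functions of the half-dimensional sieve. With $A := 2\sqrt{e^\gamma/\pi}=1.50589\ldots$, these are the continuous solutions of
$$ (\sqrt s\,F(s))' = \frac{f(s-1)}{2\sqrt s}\quad(s>2), \qquad (\sqrt s\,f(s))' = \frac{F(s-1)}{2\sqrt s}\quad(s>1) $$
with $\sqrt s\,F(s)=A$ for $0<s \leq 2$ and $f(1)=0$. It is known that $f \leq 1 \leq F$; see \cite{iw76} or \cite[Chapter 14]{fi}. For $1 \leq s \leq 3$ we have
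$$ \sqrt s\,f(s) = A\,I(s), \qquad I(s) := \int_1^s\frac{du}{2\sqrt{u(u-1)}} = \log(\sqrt s+\sqrt{s-1}). $$
We perturb these functions slightly. Put $\eps := 0.006$ and
$$ h^+(s) := \min(1,e^{2-s}), \qquad h^-(s) := \begin{cases}2-\sqrt{s-1} & (1 \leq s \leq 2),\\ e^{2-s} & (s \geq 2),\end{cases} $$
and define
$$ F^+(s) := F(s)+\frac{\eps h^+(s)}{\sqrt s}\quad(s>0), \qquad F^-(s) := f(s)-\frac{\eps h^-(s)}{\sqrt s}\quad(s>1), $$
with $F^-(s) := 0$ for $s \leq 1$. Since $h^\pm(s) \leq e^{2-s}$ and $e<2\sqrt2$, we have
$$ -(h^\pm)'(s) \geq \frac{h^\mp(s-1)}{2\sqrt{s(s-1)}} $$
for $s>2$. For the lower sign this also holds when $1<s<2$. Hence, apart from the point $s=2$,
\begin{align}
 (\sqrt s\,F^+(s))' &\leq \frac{F^-(s-1)}{2\sqrt s} \qquad (s>0), \label{dplus}\\
 (\sqrt s\,F^-(s))' &\geq \frac{F^+(s-1)}{2\sqrt s} \qquad (s>1). \label{dminus}
\end{align}

\begin{theorem}[Explicit half-dimensional sieve]\label{half}
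Let $X,L>0$, and let $a(k) \geq 0$ be a finitely supported sequence such that
\begin{equation}\label{hyp}
 \sum_k a(k)\chi(k) = \one_{q=1}X+\Os(Xe^{-L})
\end{equation}
for every primitive $\chi$ of odd conductor $q \leq 4389e^{1.02L}$. For $z \geq 23$ and a (possibly empty) product $d$ of distinct primes in $\cP \cap [z,\infty)$, put
$$ T(d,z) := \frac{\phi(d)}{X}\sum_k a(k)\prod_{\ell \mid d}\kappa_\ell(k)\prod_{\ell \in \cP,\ \ell<z}(1-\kappa_\ell(k)). $$
Then for every $z \in \cP$ with $z \geq 23$, every such $d$, and every $s>0$ with $s\tau(z) \leq L-\log\phi(d)$, we have
$$ V(z)F^-(s) \leq T(d,z) \leq V(z)F^+(s). $$
\end{theorem}

\begin{proof}
We induct on $z$, and write $\lambda := s\tau(z)$.

Suppose first that $z=23$, so that $V(z)=17/48$ and $\tau(z)=3.194\ldots$. For $Q \subset \{3,7,11,19\}$, define $T_Q$ as $T(d,23)$, but with the last product restricted to $\ell \in Q$, and put $V_Q := \prod_{\ell \in Q}\frac{\ell-2}{\ell-1}$. The characters arising in $T_Q$ have conductors dividing $4389d$, and $d \leq \phi(d)^{1.02} \leq e^{1.02L}$. Since $\phi(d)e^{-L} \leq e^{-\lambda}$, we see from \eqref{hyp} that
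\begin{equation}\label{legendre}
 T_Q = V_Q\big(1+\Os(2^{|Q|}e^{-\lambda})\big).
\end{equation}
Also $T(d,23) \leq T_Q$, with equality when $|Q|=4$.

For the upper bound with $s \leq 2$ it suffices to find $Q$ with
$$ V_Q\sqrt\lambda\,(1+2^{|Q|}e^{-\lambda}) \leq cA = 0.953\ldots. $$
We take $Q=\{3\}$ for $\lambda \leq 2.5$, $Q=\{3,7\}$ for $2.5 \leq \lambda \leq 4$, and $Q=\{3,7,11,19\}$ for $4 \leq \lambda \leq 6.4$. The derivative of the left-hand side has the sign of $1-2^{|Q|}(2\lambda-1)e^{-\lambda}$. This is always positive when $|Q|=1$, and is increasing for $\lambda \geq 3/2$ in every case. So it is enough to check the endpoints, where the values are all less than $0.93$.

In the remaining cases we take $|Q|=4$, so that the relative error in \eqref{legendre} is at most $16e^{-3.19s}$. The lower bound is trivial for $s \leq 1$. From the formula for $f$ above, and the resulting formula
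$$ \sqrt s\,F(s)=A+A\int_2^s \frac{I(u-1)}{2\sqrt{u(u-1)}}\,du \qquad (2 \leq s \leq 3), $$
one finds numerically that
$$ \min_{1 \leq s \leq 3}(1-f(s))e^{3.19s}>18, \qquad \min_{2 \leq s \leq 3}(F(s)-1)e^{3.19s}>30. $$
For $s \geq 3$ we have $16e^{-3.19s} \leq \eps e^{2-s}/\sqrt s$ and $f \leq 1 \leq F$. This completes the case $z=23$.

Now let $z>23$, and put $s_0 := \lambda/\tau(23)$. Buchstab's identity reads
\begin{equation}\label{buchstab}
 T(d,z) = T(d,23)-\sum_{p \in \cP,\ 23 \leq p<z}\frac{T(dp,p)}{p-1}.
\end{equation}
Let $p$ occur in this sum, and let $\tau(p) \leq t \leq \tau(p')$. By Lemma \ref{tau},
$$ (\lambda/t-1)\tau(p) \leq \lambda-\tau(p) \leq L-\log\phi(dp). $$
Hence $T(dp,p) \geq V(p)F^-(\lambda/t-1)$. This is the induction hypothesis if $t<\lambda$, and is trivial otherwise. We average over $t$ using \eqref{exact}, and then substitute $u=\lambda/t$, to obtain
\begin{align*}
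 T(d,z) &\leq V(23)F^+(s_0)-\int_{\tau(23)}^{\tau(z)}F^-(\lambda/t-1)\frac{c\,dt}{2t^{3/2}}\\
 &= \frac c{\sqrt\lambda}\Big(\sqrt{s_0}\,F^+(s_0)-\int_s^{s_0}\frac{F^-(u-1)}{2\sqrt u}\,du\Big).
\end{align*}
By \eqref{dplus} this is at most $c\sqrt{s/\lambda}\,F^+(s)=V(z)F^+(s)$.

For the lower bound we may assume that $s>1$. Then $t<\lambda$ throughout, and the induction hypothesis gives $T(dp,p) \leq V(p)F^+(\lambda/t-1)$. The same calculation, with \eqref{dminus} in place of \eqref{dplus}, gives $T(d,z) \geq V(z)F^-(s)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $n \geq 10^{60}$. Let $g := 1$ if $n$ is even and $g := 2$ if $n$ is odd, and put
$$ M := n/g, \quad \cL := \log M, \quad X := M/12, \quad L := 0.457\cL, \quad Z := 0.43\cL, \quad z := e^Z. $$
Thus $\cL \geq 137.4$. We sift the sequence
$$ a(k) := \Lambda(k)\eta_1(k/n)\one_{k \equiv n-g \ (\mathrm{mod}\ 4g)}. $$

\begin{proposition}[Sifted sum]\label{lower}
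We have $T(1,z) \geq 0.3/\sqrt{\cL}$.
\end{proposition}

\begin{proof}
We first verify \eqref{hyp}. The conductors $q$ in question are at most $M^{0.55}$. As $n-g$ is odd, we may detect the congruence by averaging over the $2g$ characters modulo $4g$. Passing to primitive characters affects only the powers of $2$, and costs at most $2\log2$. By Corollary \ref{smooth}, the main term is $\one_{q=1}X$ and the error is at most
$$ \frac{\sqrt n\log(128q)}{3.8}+3 \leq 0.22\cL\sqrt M \leq Xe^{-L}, $$
the last step because $2.64\cL \leq e^{0.043\cL}$.

A direct use of Theorem \ref{half} at $z$ would lose too much from the excess of $\tau(z)$ over $\log z$, so we perform the outermost Buchstab step separately. Put $\alpha := 1.036$, and let $z_1$ be the least element of $\cP$ with $\tau(z_1) \geq L/2.9$. By Lemma \ref{tau} we have $10^8<z_1<z$, and $s_1 := L/\tau(z_1)$ lies in $[2.89,2.9]$. Theorem \ref{half} gives
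$$ T(1,z_1) \geq \frac c{\sqrt L}\big(AI(s_1)-\eps e^{2-s_1}\big). $$

Now let $p \in \cP$ with $z_1 \leq p<z$, and let $\tau(p) \leq t \leq \tau(p')$. By Lemma \ref{tau}, the number $s := L/t-1/\alpha$ lies in $(0,2)$, and
$$ s\tau(p) \leq L-\tau(p)/\alpha \leq L-\log p. $$
So $T(p,p) \leq (A+\eps)V(p)/\sqrt s$. Using \eqref{exact} and substituting $u=\alpha L/t$, we obtain
$$ T(1,z_1)-T(1,z) = \sum_{p \in \cP,\ z_1 \leq p<z}\frac{T(p,p)}{p-1} \leq \frac{c(A+\eps)}{\sqrt L}\Big(I(\alpha s_1)-I\Big(\frac{\alpha L}{\tau(z)}\Big)\Big). $$
We have $I(\alpha s_1) \leq 1.148$, and
\begin{gather*}
 I(\alpha s_1)-I(s_1) \leq \frac12\sqrt{\frac{2.89}{1.89}}\,\log\alpha \leq 0.0219,\\
 I\Big(\frac{\alpha L}{\tau(z)}\Big) \geq I\Big(\frac{1.036\times0.457}{1.039\times0.43}\Big) \geq 0.2419.
\end{gather*}
Therefore
$$ T(1,z) \geq \frac{0.633}{\sqrt{0.457\cL}}\big(0.22A-0.006(0.411+1.148)\big) \geq \frac{0.3}{\sqrt{\cL}}. \qedhere $$
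\end{proof}

We turn to the sequences arising from \eqref{switch}. Let $1 \leq m \leq M^{0.14}$, and put
$$ x := M/m, \qquad W := \log x-2Z \in [0,0.14\cL]. $$
Let $w$ be the continuous function which equals $1$ on $[Z,Z+W/2]$, vanishes outside $[Z-0.1,Z+W/2+0.1]$, and is linear on the two remaining intervals. Set $\Lambda_3 := \frac12(1-\chi_4)\Lambda \geq 0$, and
$$ b_m(k) := \sum_{gmk_1k_2=k}\Lambda_3(k_1)\Lambda_3(k_2)\,w(\log k_1)\,\eta_{0.98}(k_1k_2/x). $$

\begin{proposition}[Bilinear estimate]\label{bilinear}
The sequence $b_m$ obeys the hypotheses of Lemma \ref{selberg} with
$$ Y := \frac{(W+0.2)x}{47}, \qquad D := \frac{(W+0.2)\sqrt x}{\cL^3}. $$
Moreover $M^{0.31} \leq D \leq \sqrt M$.
\end{proposition}

\begin{proof}
The upper bound on $D$ is clear, and the lower bound holds because $5\cL^3 \leq e^{0.12\cL}$. In particular $D \geq 10^{18}$.

For a primitive character $\chi_1$ of conductor at most $4\sqrt M$, put
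$$ P(s_0,\chi_1) := \sum_k\Lambda(k)\chi_1(k)k^{-s_0}w(\log k). $$
The Mellin transform of $y^{-s_0}w(\log y)$ is $\Phi(s-s_0)$, where $\Phi(s) := \int_\R w(u)e^{su}\,du$. The derivative $w'$ has total variation $40$. So for $\Re s \leq 0$ the trivial bound and two integrations by parts give
\begin{equation}\label{phi}
 (1.9^2+|s|^2)|\Phi(s)| \leq \big(1.9^2(W/2+0.1)+40\big)e^{(Z-0.1)\Re s} \leq 0.55\cL\,e^{(Z-0.1)\Re s}.
\end{equation}
If $\Re s_0 \geq \frac12$ and $|\Im s_0| \leq \sqrt M$, it follows that the error $E$ in Lemma \ref{explicit} is less than $10^{-9}$. Lemma \ref{zeros} and \eqref{phi} then give
\begin{equation}\label{pbound}
 |P(\tfrac12+it,\chi_1)| \leq 0.55\cL\times0.27\cL \qquad (|t| \leq \sqrt M).
\end{equation}
In the same way,
\begin{equation}\label{pone}
 P(1,1)=W/2+0.1+\Os(10^{-8}), \qquad P(1,\chi_4)=\Os(10^{-8}).
\end{equation}

When $w(\log k_1) \neq 0$ we have $k_1 \leq 1.11\sqrt x$, and hence $x/k_1 \geq 0.9z$. So Corollary \ref{smooth} applies to all the sums over $k_2$ below. It first gives
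$$ \sum_{k_2}\Lambda_3(k_2)\eta_{0.98}(k_1k_2/x) \leq \frac{x}{11.8k_1}, $$
and then \eqref{pone} gives $\sum_kb_m(k) \leq Y$.

Now let $\chi$ be primitive of odd conductor $1<q \leq D$. Then $\sum_kb_m(k)\chi(k)$ is $\chi(gm)$ times a signed average of the four sums
$$ \Sigma := \sum_{k_1}\Lambda(k_1)\chi_1(k_1)w(\log k_1)\sum_{k_2}\Lambda(k_2)\chi_2(k_2)\eta_{0.98}(k_1k_2/x) $$
with $\chi_1,\chi_2 \in \{\chi,\chi\chi_4\}$. These characters are primitive and non-principal. Applying Corollary \ref{smooth} to the inner sum, we find that
$$ \Sigma = -\sum_\rho\tilde\eta_{0.98}(\rho)x^\rho P(\rho,\chi_1)+\Os(1.2\sqrt x), $$
where $\rho$ runs over the zeros of $L(s,\chi_2)$, and that $\sum_\rho|\tilde\eta_{0.98}(\rho)| \leq 0.14\cL$.

For $|\gamma_\rho| \leq \sqrt M$ we use \eqref{pbound}. For the other zeros we use the trivial bound $|P(\rho,\chi_1)| \leq 3M^{1/4}$, together with
$$ \sum_{|\gamma_\rho|>\sqrt M}|\tilde\eta_{0.98}(\rho)| \leq \sum_\rho\frac2{M+\gamma_\rho^2} \leq \frac{2\cL}{\sqrt M}, $$
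which follows from Lemma \ref{zeros}. Altogether
$$ |\Sigma| \leq (0.14\times0.55\times0.27\,\cL^3+2)\sqrt x \leq \frac{\cL^3\sqrt x}{47} = \frac YD. \qedhere $$
\end{proof}

We can now prove Theorem \ref{main}. Call an integer $k<n$ \emph{generic} if it is a prime which exceeds $\sqrt n$ and does not divide $n$. Since $\eta_1 \leq 1/4$, the Chebyshev bounds give
\begin{equation}\label{junk}
 \sum_{k\text{ not generic}}\Lambda(k)\eta_1(k/n) \leq \sqrt n.
\end{equation}
Put
$$ \omega := \prod_{\ell \in \cP,\ \ell<z,\ \ell \mid n}\frac{\ell-2}{\ell-1} \leq 1. $$
Let $p$ be generic with $a(p) \neq 0$, and write $N := (n-p)/g$. Then $N$ is coprime to $n$ and congruent to $1$ modulo $4$. By \eqref{kappa}, $p$ contributes $\omega a(p)$ to $X\,T(1,z)$ if $N$ has no prime factor in $\cP$ below $z$, and contributes nothing otherwise.

Suppose that $p$ does contribute. The number of prime factors of $N$ in $\cP$, counted with multiplicity, is even, and it is less than $3$ because $N<z^3$. If it is $0$, then $n-p=gN$ is a sum of two squares. Otherwise $N=mp_1p_2$, where $z \leq p_1 \leq p_2$ lie in $\cP$, and $m \leq M^{0.14}$ is composed of primes that are congruent to $1$ modulo $4$ and do not divide $n$. Let $S$ be the sum of $a(p)$ over the primes of the first kind, and let $B_m$ be the sum over those of the second kind with a given $m$. By Proposition \ref{lower} and \eqref{junk},
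\begin{equation}\label{split}
 \omega S+\sum_m\omega B_m \geq \frac{0.3X}{\sqrt{\cL}}-\sqrt n.
\end{equation}

Fix $m$, and let $x,W,Y,D$ be as above. For a prime $p$ counted by $B_m$, write $p_1p_2=xe^{-y}$, so that $0 \leq y \leq W$ and $w(\log p_1)=1$. As $Z \geq 50$, we have
$$ (\log p_1)(\log p_2) \geq Z(Z+W-y) \geq Z(Z+W)e^{-y/50}. $$
Since $\eta_1(p/n)=\eta_1(1-p/n)=\eta_1(e^{-y})$, it follows that
$$ a(p) \leq \frac{\log n}{Z(Z+W)}\,b_m(n-p). $$
Let $n_1$ be the product of the primes congruent to $1$ modulo $4$ that divide $n$. The primes $p,p_1,p_2$ are all at least $z>\sqrt D$, so by \eqref{kappa}
$$ \prod_{2<\ell \leq \sqrt D}(1-\kappa_\ell(n-p)) = \prod_{2<\ell \leq \sqrt D,\ \ell \mid nm}\frac{\ell-2}{\ell-1} \geq \frac{\omega}{\fS(n_1)\fS(m)}. $$
Lemma \ref{selberg} and Proposition \ref{bilinear} now give
\begin{equation}\label{bm}
 \omega B_m \leq \frac{2C_2\fS(n_1)\fS(m)}{m}\cdot\frac{24X\log n}{47Z}\cdot H(W),
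\end{equation}
where
$$ H(W) := \frac{W+0.2}{(Z+W)(\log D+1.7)}, \qquad \log D = Z+\frac W2+\log(W+0.2)-3\log\cL. $$

The function $H$ is increasing on $[0,0.14\cL]$. Indeed, since $\log D \geq 0.31\cL$, its logarithmic derivative is at least
$$ \frac{0.97}{W+0.2}-\frac1{0.43\cL}-\frac1{0.62\cL}>0. $$
At $W=0.14\cL$ we have $\log D+1.7 \geq \cL/2-2\log\cL-0.27 \geq 0.426\cL$. Hence for every $m$,
$$ H(W) \leq \frac{0.1415}{0.57\times0.426\,\cL} \leq \frac{0.583}{\cL}. $$

It remains to sum over $m$. We have $1+\fS(\ell)\sum_{j \geq 1}\ell^{-j}=\frac{\ell-1}{\ell-2}$, and $n$ has at most $7$ prime factors exceeding $M^{0.14}>10^8$. So by \eqref{mertens} and the bound for $V$ in Lemma \ref{tau},
$$ \sum_m\frac{2C_2\fS(n_1)\fS(m)}m \leq 2C_2\prod_{\substack{\ell \equiv 1\ (\mathrm{mod}\ 4)\\ \ell \leq M^{0.14}\text{ or }\ell \mid n}}\frac{\ell-1}{\ell-2} \leq 1.11\sqrt{0.14\cL}. $$
Inserting these bounds and $\log n \leq 1.0051\cL$ into \eqref{bm}, we obtain
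$$ \sum_m\omega B_m \leq 1.11\sqrt{0.14}\times\frac{24\times1.0051}{47\times0.43}\times0.583\,\frac X{\sqrt{\cL}} \leq \frac{0.29X}{\sqrt{\cL}}. $$
By \eqref{split} we conclude that $S \geq 0.009X/\sqrt{\cL}$. Since $X \geq n/24$ and each prime contributes at most $\frac14\log n$ to $S$, Theorem \ref{main} follows.

\section{Proof of Theorem \ref{second}}

As in \cite{pw}, we arrange that $n-p$ has a large practical divisor, and bound the remaining failures by a sieve. Let $n \geq 10^{120}$ be odd, and now write $\cL := \log n \geq 276.3$. Choose a power of two $q$ such that $J := \sqrt{n/2}/q$ lies in $[2\cL,4\cL)$. Then $16q \leq \sqrt n$ and $n/(3q) \geq 0.94\cL\sqrt n$. Averaging Corollary \ref{smooth} over the characters modulo $q$, and using \eqref{junk}, we have
\begin{equation}\label{many}
 \sum_{\substack{p\text{ generic}\\ p \equiv n\ (\mathrm{mod}\ q)}}\eta_1(p/n)\log p \geq \frac n{3q}-\frac{\cL\sqrt n}{7.6}-3-\sqrt n \geq 0.85\,\frac n{3q}.
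\end{equation}

Suppose that $p$ occurs in this sum and that $n-p$ is not practical. By Stewart's criterion \cite{stewart} we may write $n-p=uP$, where $u$ is practical, $P>1$, and every prime factor of $P$ exceeds $\sigma(u)+1$; here $\sigma(u)$ is the sum of the divisors of $u$. As $u-1$ is a sum of distinct proper divisors of $u$, we have $\sigma(u)+1 \geq 2u$. Thus $P$ is odd and $q \mid u$. Since $4q^3>n$, the number $P$ is prime. Also $2u^2<n$, so $u=qj$ with $j \leq J$ and $j$ coprime to $n$.

Fix $j$, and put $x := n/u \geq \sqrt{2n}$. Since $\log P \geq 50$, we have $\log x \leq (x/P)^{1/50}\log P$. Hence
$$ \eta_1(p/n)\log p \leq 2\eta_1(P/x)\log x \leq 2\eta_{0.98}(P/x)\log P. $$
Define $b(uk) := \Lambda(k)\eta_{0.98}(k/x)$, with $b$ vanishing off the multiples of $u$. By Corollary \ref{smooth}, the sum of $b$ is at most $x/5.9$, and its sum against a non-principal primitive character of conductor at most $n^{1/4}/16$ has magnitude at most $\cL\sqrt x/15$. So Lemma \ref{selberg} applies with $Y := x/5.9$ and $D := 3n^{1/4}/\cL$, and $\log D+1.7 \geq 0.239\cL$. Both $p$ and $P$ exceed $\sqrt D$. By \eqref{kappa}, the primes $p$ with this value of $j$ therefore contribute at most
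$$ \fS(n)\fS(j)\,\frac{8C_2\,n}{5.9\times0.239\,qj\cL} $$
to \eqref{many}.

The number $n$ has at most $\cL/7$ prime factors exceeding $4\cL$, and these contribute a factor of at most $1.037$ to $\fS(n)$. So by \eqref{mertens},
$$ 2C_2\sum_{j \leq J,\ (j,n)=1}\frac{\fS(n)\fS(j)}j \leq 4C_2\prod_{\substack{\ell>2\\ \ell \leq 4\cL\text{ or }\ell \mid n}}\frac{\ell-1}{\ell-2} \leq 3.74\log(4\cL). $$
The total contribution to \eqref{many} of the primes for which $n-p$ is not practical is thus at most
$$ \frac{32\log(4\cL)}{\cL}\cdot\frac n{3q} \leq 0.82\,\frac n{3q}. $$
Comparing this with \eqref{many}, we obtain Theorem \ref{second}.

\end{document}
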